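\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\def\ZM{{\mathbb Z}}
\def\SG{{\mathfrak S}}
\def\k{{\Bbbk}}
\def\std{{\textnormal{std}}}
\def\IP{{\mathring P}}
\def\ip{{\mathring p}}
\def\IPeak{{\mathring{\mathcal P}}}
\def\bc{{\mathbf c}}
\def\be{{\mathbf e}}
\def\br{{\mathbf r}}

\begin{document}

\title{Coloured peak algebras and shuffles of valleys}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergeron and Hohlweg proved that the coloured peak classes of the wreath
product $G\wr\SG_n$ span a subalgebra of the Mantaci-Reutenauer algebra, and
that the direct sum of these subalgebras is a Hopf algebra. We give a short
proof of both results. It rests on one count: $r$ disjoint words without peaks
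have exactly $2^{r-1}$ shuffles without peaks. The proof works over the
integers and for every group $G$. It also shows that the coloured peak algebra
is a right ideal, with an explicit multiplication rule.
\end{abstract}

\maketitle

\section*{Introduction}

Grouping permutations according to their descents gives Solomon's descent
algebra \cite{solomon}, and grouping them according to their peaks gives
Nyman's peak algebra \cite{nyman}. Both constructions extend to
$G_n=G\wr\SG_n$, for $G$ a finite abelian group. The first yields the
Mantaci-Reutenauer algebra $\Sigma_n(G)$ \cite{mr}. The second is the subject
of the main theorem of Bergeron and Hohlweg \cite[\S2.7]{bh}: the span
$\IPeak_n(G)$ of the coloured peak classes is a subalgebra of $\Sigma_n(G)$.
They also show that $\bigoplus_n\IPeak_n(G)$ is a Hopf algebra, functorial in
$G$ and free on generators of odd degree \cite[\S4.1]{bh}.

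Their proof describes the classes by elementary moves, in the manner of
Atkinson \cite{atkinson} and Schocker \cite{schocker}. It develops induction,
freeness and restriction properties of equivalence relations, and uses them to
lift uncoloured results of \cite{atkinson,bmsw,schocker} to $G_n$. Hsiao and
Petersen \cite{hp} later obtained the dual Hopf algebra from coloured enriched
$P$-partitions, extending work of Stembridge \cite{stembridge}. For trivial $G$
there are further proofs, by descent algebras of types $B$ and $D$ \cite{abn},
by the $(1-q)$-transform \cite{bht,klt}, and three by Schocker \cite{schocker}.

Here we work directly with words. Call a word of one colour without peaks a
{\sl valley}. The peak composition of a word is its greedy factorization into
valleys, and $r$ disjoint valleys of the same colour can be shuffled into a
valley in $2^{r-1}$ ways. These two observations give the subalgebra theorem.
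We need no moves, Coxeter theory, Hopf structure or quasi-symmetric functions,
and we do not assume the theorems of Solomon, Nyman, or Mantaci and Reutenauer.
The same count, with $r=2$, then gives the coproduct. The general theory of
equivalence relations in \cite{bh}, which has other applications, is neither
used nor reproved.

The closest earlier argument is Schocker's first proof \cite[\S3]{schocker}.
For trivial $G$, our elements $v_\bc$ are his $\tilde\Xi^{\bc}$ up to a power
of $2$; they also appear in \cite{bht}, along with a related triangularity
argument. Schocker first establishes the Hopf structure, by means of a second
basis, and then obtains the ideal property from the splitting formula of
\cite{gkllrt}. Our count replaces these steps. The resulting multiplication
rule is modelled on those of Garsia and Remmel \cite{gr} and of Mantaci and
Reutenauer \cite[Cor.~6.8]{mr}; see also \cite{hsiao}. For trivial $G$ it is a
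formal consequence of the formulas in \cite{gr,klt}. Our contribution is the
direct route, on which colours cost nothing.

Section~\ref{se:Words} contains the definitions. We prove the subalgebra
theorem in Section~\ref{se:Algebra}. In Section~\ref{se:Hopf} we prove the Hopf
algebra theorem and recover the map $\Theta_G$ of \cite[\S5.1]{bh}.

\section{Coloured permutations, descents and peaks}
\label{se:Words}

Throughout, $G$ is an arbitrary group, with identity $1^G$, and
$[i,j]=\{i,i+1,\dots,j\}$.

\subsection{Coloured words}

By a {\sl word} we mean a sequence $a_1^{g_1}\cdots a_n^{g_n}$ of distinct
positive integers $a_i$ carrying colours $g_i\in G$. Letters are compared by
their integers, and $(g_1,\dots,g_n)$ is the {\sl colour sequence}. A
{\sl subword} is obtained by deleting letters, and a {\sl factor} is a subword
of consecutive letters. Words $w_1,\dots,w_r$ are {\sl disjoint} if no integer
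occurs in two of them. In that case a {\sl shuffle} of $w_1,\dots,w_r$ is a word
on the union of their letters having every $w_j$ as a subword. We write
$w^{[h]}$ for the word $w$ with all colours multiplied on the right by $h$.

The group $G_n=G\wr\SG_n$ consists of the words on the integers $[1,n]$, with
product
\begin{equation}\label{eq:Product}
(a_1^{g_1}\cdots a_n^{g_n})\,(b_1^{h_1}\cdots b_n^{h_n})
 =a_{b_1}^{g_{b_1}h_1}\cdots a_{b_n}^{g_{b_n}h_n}.
\end{equation}

A {\sl $G$-composition} of $n$ is a sequence
$\bc=(c_1^{g_1},\dots,c_k^{g_k})$ of coloured positive integers, not
necessarily distinct, with sum $n$. The {\sl $\bc$-blocks} of a word of length
$n$ are its successive factors of lengths $c_1,\dots,c_k$.

\subsection{Descent classes and peak classes}
\label{ss:Classes}

In a word $\alpha=a_1^{g_1}\cdots a_n^{g_n}$, the position $i$ is
\begin{itemize}
\item a {\sl descent} if $g_i=g_{i+1}$ and $a_i>a_{i+1}$;
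\item a {\sl peak} if $g_{i-1}=g_i=g_{i+1}$ and $a_{i-1}<a_i>a_{i+1}$.
\end{itemize}
In particular $1$ and $n$ are never peaks, and two peaks are never adjacent.

Cut $\alpha$ at every change of colour and after every descent. The lengths and
colours of the pieces form the {\sl $G$-descent composition} $D_G(\alpha)$.
Cutting at every change of colour and after every peak gives the
{\sl $G$-peak composition} $\IP_G(\alpha)$. For instance, if $g\ne h$ and
$\alpha=3^g1^g4^g7^g2^g6^h8^h5^h$, then
$$
D_G(\alpha)=(1^g,3^g,1^g,2^h,1^h)\quad\text{and}\quad
\IP_G(\alpha)=(4^g,1^g,2^h,1^h).
$$
To know $D_G(\alpha)$ is to know the colour sequence and the descents. To know
$\IP_G(\alpha)$ is to know the colour sequence and the peaks.

For the $G$-compositions that arise in these ways, form the finite sums
$$
d_\bc=\sum_{D_G(\alpha)=\bc}\alpha\qquad\text{and}\qquad
\ip_\bc=\sum_{\IP_G(\alpha)=\bc}\alpha
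$$
in $\ZM G_n$. Let $\Sigma_n(G)$ be the $\ZM$-span of the $d_\bc$, and
$\IPeak_n(G)$ that of the $\ip_\bc$. These are the objects of \cite{bh}. Since
the colours and the descents determine the peaks, we have
$\IPeak_n(G)\subseteq\Sigma_n(G)$.

\section{The coloured peak algebra}
\label{se:Algebra}

\begin{thm}\label{th:Algebra}
For every group $G$ and every $n\ge1$,
$$
\IPeak_n(G)\,\Sigma_n(G)\subseteq\IPeak_n(G).
$$
In particular $\IPeak_n(G)$ is a subalgebra of $\Sigma_n(G)$. It does not
contain the identity if $n\ge2$.
\end{thm}

We first choose spanning sets, then count shuffles, and finally multiply.

\subsection{Runs and valleys}

A {\sl run} is a nonempty word of one colour without descents. A {\sl valley}
is a nonempty word of one colour without peaks. For a $G$-composition
$\bc=(c_1^{g_1},\dots,c_k^{g_k})$ of $n$, let $V_\bc$ be the set of
$\alpha\in G_n$ whose $i$-th $\bc$-block is a valley of colour $g_i$ for every
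$i$. Define $X_\bc$ in the same way with runs, and put
$$
v_\bc=\sum_{\alpha\in V_\bc}\alpha\qquad\text{and}\qquad
x_\bc=\sum_{\alpha\in X_\bc}\alpha .
$$

\begin{lem}\label{le:Span}
As $\bc$ ranges over all $G$-compositions of $n$, the $v_\bc$ span
$\IPeak_n(G)$ and the $x_\bc$ span $\Sigma_n(G)$ over $\ZM$.
\end{lem}

\begin{proof}
A factor of $\alpha$ is a valley exactly when it has one colour and no peak of
$\alpha$ lies strictly inside it. So membership of $\alpha$ in $V_\bc$ depends
only on $\bc'=\IP_G(\alpha)$, and $v_\bc$ is a sum of distinct elements
$\ip_{\bc'}$.

The $\bc'$-blocks of $\alpha$ are valleys, and none extends on the right to a
longer valley. Indeed, a block other than the last ends either at a change of
colour or at a peak $t$, and in the second case it also contains the position
$t-1$. Hence $\alpha\in V_{\bc'}$, and if $\alpha\in V_\bc$ with $\bc\ne\bc'$,
then the first part in which they differ is larger in $\bc'$. For every
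$G$-peak composition $\bc$ we therefore have
$$
v_\bc=\ip_\bc+\big(\text{terms $\ip_{\bc'}$ whose sequence of parts is
lexicographically larger}\big).
$$
By descending induction, every $\ip_\bc$ is in the span of the $v$'s. The same
argument applies to the $x_\bc$, since the $D_G(\alpha)$-blocks of $\alpha$ are
runs that cannot be extended.
\end{proof}

\subsection{Shuffles of valleys}

\begin{lem}\label{le:Shuffle}
Let $w_1,\dots,w_r$ be disjoint nonempty words, with $r\ge1$, and let $g\in G$.
The number of their shuffles that are valleys of colour $g$ is $2^{r-1}$ if
every $w_j$ is a valley of colour $g$, and is $0$ otherwise.
\end{lem}

\begin{proof}
A valley decreases to its least letter and then increases. So the valleys on a
given set of letters are obtained, once each, by writing down the letters in
increasing order and placing each new one at the left end or at the right end.
Call this choice the {\sl side} of the letter.

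A nonempty subword of a valley is a valley, in which every letter except the
least keeps its side. This gives the second case. In the first case, requiring
$w_1,\dots,w_r$ to be subwords amounts to prescribing the sides of all letters
other than the $r$ least letters of the $w_j$. One of these is the least letter
of all and has no side. The other $r-1$ sides are free.
\end{proof}

\subsection{The multiplication rule}

Let $\bc=(c_1^{g_1},\dots,c_k^{g_k})$ and $\be=(e_1^{h_1},\dots,e_l^{h_l})$ be
$G$-compositions of $n$. Let $\mathcal M$ be the set of $k\times l$ matrices
$M=(m_{ij})$ of nonnegative integers with row sums $c_1,\dots,c_k$ and column
sums $e_1,\dots,e_l$. Give $m_{ij}$ the colour $g_ih_j$. Reading the nonzero
entries of $M$ down each column, from the first column to the last, we get a
$G$-composition $\br(M)$. Let $z(M)$ be its number of parts.

\begin{prop}\label{pr:Rule}
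In $\ZM G_n$ we have
$$
v_\bc\,x_\be=\sum_{M\in\mathcal M}2^{z(M)-k}\,v_{\br(M)} .
$$
\end{prop}

\begin{proof}
We compare the coefficients of $\gamma\in G_n$. Let $\gamma_1,\dots,\gamma_l$
be its $\be$-blocks, and put $w_j=\gamma_j^{[h_j^{-1}]}$. An element
$\beta\in X_\be$ is given by a partition of $[1,n]$ into sets $B_1,\dots,B_l$
of sizes $e_1,\dots,e_l$: its $j$-th block lists $B_j$ increasingly, in colour
$h_j$. By Eq.~(\ref{eq:Product}), $\alpha\beta=\gamma$ if and only if, for
every $j$, the subword of $\alpha$ in the positions $B_j$ is $w_j$. So the
coefficient of $\gamma$ in $v_\bc x_\be$ is the number of shuffles of
$w_1,\dots,w_l$ that lie in $V_\bc$.

Sort all shuffles by the matrix $M\in\mathcal M$ in which $m_{ij}$ is the
number of letters of $w_j$ in the $i$-th $\bc$-block. Given $M$, cut each $w_j$
into factors $w_{1j},\dots,w_{kj}$ of lengths $m_{1j},\dots,m_{kj}$. The
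shuffles with matrix $M$ are the concatenations $\alpha_1\cdots\alpha_k$, where
$\alpha_i$ is any shuffle of $w_{i1},\dots,w_{il}$. Apply
Lemma~\ref{le:Shuffle} to each row. The number of these shuffles in $V_\bc$ is
$2^{z(M)-k}$ if every nonempty $w_{ij}$ is a valley of colour $g_i$, and is $0$
otherwise. The nonempty words $w_{ij}^{[h_j]}$ are the $\br(M)$-blocks of
$\gamma$, so this condition says precisely that $\gamma\in V_{\br(M)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Algebra}]
The inclusion follows from Lemma~\ref{le:Span} and Proposition~\ref{pr:Rule}.
Since $\IPeak_n(G)\subseteq\Sigma_n(G)$, it implies that $\IPeak_n(G)$ is closed
under multiplication. For $n\ge2$, the identity $123\cdots n$ lies in the same
peak class as $213\cdots n$, both in colour $1^G$, so it is not in
$\IPeak_n(G)$.
\end{proof}

For instance, the matrices
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
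$\left(\begin{smallmatrix}0&2\\1&0\end{smallmatrix}\right)$ give
$$
v_{(2^{g},1^{g'})}\,x_{(1^{h},2^{h'})}
=2\,v_{(1^{gh},1^{gh'},1^{g'h'})}+v_{(1^{g'h},2^{gh'})}.
$$

\begin{rem}
Disjoint nonempty words have one shuffle that is a run of colour $g$ if they
are all runs of colour $g$, and none otherwise. So the proof of
Proposition~\ref{pr:Rule} also gives
$x_\bc x_\be=\sum_{M\in\mathcal M}x_{\br(M)}$, which is the rule of Mantaci and
Reutenauer. Thus $\Sigma_n(G)$ is an algebra, and $\IPeak_n(G)$ is a right
ideal of it.
\end{rem}

\section{The coloured peak Hopf algebra}
\label{se:Hopf}

\subsection{The ambient Hopf algebra}

Let $\k$ be a commutative ring and $\k[\mathsf G]=\bigoplus_{n\ge0}\k G_n$. The
{\sl standardization} $\std(w)$ of a word replaces its integers by $1,2,\dots$
in the same relative order and keeps the colours. For $\alpha\in G_n$ and
$\beta\in G_m$, let $\alpha*\beta$ be the sum of the elements of $G_{n+m}$ whose
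first $n$ letters standardize to $\alpha$ and whose last $m$ letters standardize
to $\beta$. For $\gamma\in G_n$, let
$$
\Delta(\gamma)=\sum_{i=0}^n\gamma|_{[1,i]}\otimes\std\big(\gamma|_{[i+1,n]}\big),
$$
where $\gamma|_I$ is the subword formed by the integers in $I$. These
operations make $\k[\mathsf G]$ a graded connected Hopf algebra, whose unit $1$
is the empty word \cite{bah,nt}. They have integer structure constants and use
only the underlying set of $G$. This is the setting of \cite[\S4.1]{bh}, and it
is the only result that we quote.

Let $\Sigma(G)$ and $\IPeak(G)$ be the $\k$-spans of $1$ together with the
$d_\bc$, respectively the $\ip_\bc$, of all degrees.

\subsection{Generators and coproduct}

\begin{thm}\label{th:Hopf}
Let $G$ be a group.
\begin{enumerate}
\item[(i)] $\IPeak(G)$ is a subalgebra of $(\Sigma(G),*)$, and the elements
$\ip_{(n^g)}$, with $n$ odd and $g\in G$, generate it freely.
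\item[(ii)] $\IPeak(G)$ is a Hopf subalgebra of $\Sigma(G)$, and
$G\rightsquigarrow\IPeak(G)$ is a covariant functor from groups to graded
connected Hopf algebras.
\end{enumerate}
\end{thm}

\begin{proof}
The $\ip_\bc$ have disjoint supports, as do the $d_\bc$. So the general case
follows from the case $\k=\ZM$ by extension of scalars, and we take $\k=\ZM$.
Write $v_n^g=v_{(n^g)}=\ip_{(n^g)}$ and $x_n^g=x_{(n^g)}$.

(i) By the definition of $*$,
\begin{equation}\label{eq:Concat}
v_\bc=v_{c_1}^{g_1}*\cdots*v_{c_k}^{g_k}\qquad\text{and}\qquad
x_\bc=x_{c_1}^{g_1}*\cdots*x_{c_k}^{g_k}.
\end{equation}
By Lemma~\ref{le:Span}, $\IPeak(G)$ and $\Sigma(G)$ are the subalgebras
generated by the $v_n^g$ and by the $x_n^g$ respectively.

Let $n$ be even, and let $u_i$ be the sum of the elements of $G_n$ of constant
colour $g$ whose only peak is $i$. Thus $u_1=u_n=0$. For $0<i<n$, the product
$v_i^g*v_{n-i}^g$ is the sum of the elements of colour $g$ with no peak outside
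$\{i,i+1\}$, so it equals $v_n^g+u_i+u_{i+1}$. The alternating sum telescopes
to
$$
\sum_{i=1}^{n-1}(-1)^{i-1}\,v_i^g*v_{n-i}^g=v_n^g ,
$$
a form of the classical relation between Schur's functions $q_n$. By induction
the $v_n^g$ with $n$ odd generate $\IPeak(G)$. In other words, $\IPeak(G)$ is
spanned by $1$ and the $v_\bc$ with $\bc$ {\sl odd}, meaning that all parts of
$\bc$ are odd.

It remains to see that these $v_\bc$ are linearly independent. All terms of a
given $v_\bc$ or $\ip_\bc$ have the same colour sequence, so we may fix this
sequence and work in a free $\ZM$-module of finite rank. A spanning family of
size at most the rank is a basis. It therefore suffices to inject the odd
$G$-compositions into the $G$-peak compositions, preserving the colour
sequence.

Scan an odd $G$-composition from left to right. Whenever a part $1^g$ is
followed by a part $m^g$ of the same colour, replace the two by $(m+1)^g$, and
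continue after the new part. This map is injective, since the new parts are
exactly the even ones. In the result $\bc'$, no part $1^g$ is followed by a
part of colour $g$. Let $T$ be the set of positions at which $\bc'$ cuts
between equal colours. For $t\in T$, the part ending at $t$ is then at least
$2$. Exchanging $t$ and $t+1$ in $12\cdots n$ for each $t\in T$, and colouring
the result by the fixed sequence, we get a word whose peaks are exactly the
elements of $T$. So $\bc'$ is a $G$-peak composition.

(ii) For $\alpha\in G_i$ and $\beta\in G_{n-i}$, the coefficient of
$\alpha\otimes\beta$ in $\Delta(v_n^g)$ is the number of valleys of colour $g$
among the shuffles of $\alpha$ with the word obtained from $\beta$ by adding
$i$ to each integer. Lemma~\ref{le:Shuffle} with $r=2$ gives
\begin{equation}\label{eq:Coproduct}
\Delta(v_n^g)=v_n^g\otimes1+1\otimes v_n^g+2\sum_{i=1}^{n-1}v_i^g\otimes v_{n-i}^g .
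\end{equation}
The same formula holds for $x_n^g=1^g2^g\cdots n^g$, without the factor $2$.
Since $\Delta$ is multiplicative, $\IPeak(G)\subseteq\Sigma(G)$ are graded
connected subbialgebras of $\k[\mathsf G]$. They are Hopf subalgebras, because
the antipode is computed recursively from $*$ and $\Delta$.

Finally, let $f\colon G\to G'$ be a homomorphism. Applying $f$ to all colours
commutes with $*$ and $\Delta$, and is compatible with identities and
composition of homomorphisms. It sends $v_n^g$ to $v_n^{f(g)}$, and so maps
$\IPeak(G)$ into $\IPeak(G')$.
\end{proof}

\subsection{From descents to peaks}

The map $\Theta_G$ of \cite[\S5.1]{bh} is the one-row case of
Proposition~\ref{pr:Rule}. For trivial $G$ the following description is known;
see \cite[\S2]{bht}. Put $\theta_0=1$ and $\theta_n=2v_n^{1^G}$ for $n\ge1$.

\begin{cor}
Let $\Theta_G$ be left multiplication by $\theta_n$ on the component of degree
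$n$ of $\Sigma(G)$. Then $\Theta_G$ is a Hopf endomorphism of $\Sigma(G)$
sending $d_{(n^g)}$ to $2\ip_{(n^g)}$. If $2$ is invertible in $\k$, its image
is $\IPeak(G)$.
\end{cor}

\begin{proof}
Proposition~\ref{pr:Rule} with $k=1$ gives $\Theta_G(x_\be)=2^lv_\be$ when
$\be$ has $l$ parts. By Eq.~(\ref{eq:Concat}), $\Theta_G$ respects $*$. By
Eq.~(\ref{eq:Coproduct}), it commutes with $\Delta$ on the generators
$x_n^g=d_{(n^g)}$. Lemma~\ref{le:Span} gives the image.
\end{proof}

\end{document}
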